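\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cR}{\check R}

\begin{document}
\title[Mixing for the rough Heston model]{Total variation convergence and mixing for the rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine in which sense the rough Heston model with Hurst index $H\in(0,1/2)$ forgets its past. If the variance and the returns are recorded on a time grid, their joint law converges in total variation and the stationary sequence is absolutely regular. We find the exact rates, which are $t^{-H-1/2}$ and $t^{-H}$. In continuous time there is no strong mixing at all: any piece of the variance path that spends positive time at zero determines the entire past. Both results rest on a decay estimate for the Riccati--Volterra equation that is uniform in the initial value.
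\end{abstract}
\maketitle

\section{Introduction}

Let $H\in(0,1/2)$, $\alpha:=H+1/2$ and $K(t):=t^{\alpha-1}/\Gamma(\alpha)$. The rough Heston model of El Euch and Rosenbaum \cite{ER} consists of a variance $V\geqslant0$ and a log-price $X$ such that
\begin{align}
V_t&=x+\int_0^tK(t-s)(b-\kappa V_s)\dd s+\sigma\int_0^tK(t-s)\sqrt{V_s}\dd W_s,\label{eq:V}\\
\mathrm{d}X_t&=-\tfrac12V_t\dd t+\sqrt{V_t}\,(\rho\dd W_t+\bar\rho\dd B_t).\label{eq:X}
\end{align}
Here $x\geqslant0$, $b,\kappa,\sigma>0$, $|\rho|<1$ and $\bar\rho=(1-\rho^2)^{1/2}$. The processes $W,B$ are Brownian motions, and $B$ is independent of $(V,W)$. The variance is not a Markov process, but its Laplace transform is still exponential-affine. The general theory of such affine Volterra processes is due to Abi Jaber, Larsson and Pulido \cite{ALP}.

The model is widely used in finance, since it combines rough volatility with Fourier pricing. For $H=1/2$ it is the classical Heston model. That model converges to equilibrium in total variation and is absolutely regular ($\beta$-mixing) with an exponential rate. Much of the statistical theory of stochastic volatility is built on this fact, see \cite{GJL}.

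We study the following question: does the rough model converge in total variation, and is it strongly mixing? The earlier work closest to it is the following:
\begin{itemize}
\item for affine Markov processes, Jin, Kremer and R\"udiger \cite{JKR} proved the existence of a limit distribution. Convergence in total variation was obtained for various subclasses in \cite{LM,MSV,CL};
\item Friesen and Jin \cite{FJ} proved that $V_t$ converges weakly, constructed the stationary process, and established regularity of the laws on $(0,\infty)$. See \cite{JPS} for invariant measures of Markovian lifts and \cite{GP} for regular kernels;
\item Ben Alaya, Friesen and Kremer \cite{BFK} showed that the finite-dimensional distributions are asymptotically independent, and deduced ergodicity of the stationary process and a law of large numbers;
\item Cheysson and Lang \cite{ChL} proved strong mixing for Hawkes processes under a moment condition on the kernel. This condition excludes the heavy-tailed kernels from which \eqref{eq:V} arises as a limit;
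\item recently, Friesen, Gerhold and Wiedermann \cite{FGW} studied the attainment of zero, and \v{Z}itkovi\'c \cite{Z} gave a superprocess approach to \eqref{eq:V}.
\end{itemize}
As far as we know, these works leave the question open. Our aim is twofold. First, we answer it affirmatively, with exact rates, when the model is observed on a time grid (Theorem \ref{thm:disc}). Second, we answer it negatively when the model is observed continuously (Theorem \ref{thm:cont}). In that case the remote future determines the whole path.

Section 2 collects the facts we need about the model and states the two theorems. Section 3 treats the large time behavior of the solution $\psi$ of the Riccati--Volterra equation. The theorems are proved in Section 4.

\section{Preliminaries and main results}

\subsection{Notation}

The letters $c,C$ denote positive constants that depend only on the parameters in \eqref{eq:V} and \eqref{eq:X}. We write $f\asymp g$ if $cg\leqslant f\leqslant Cg$. The total variation distance is $\|P-Q\|=\sup_A|P(A)-Q(A)|$. For a stationary process $Y$ indexed by $\mathbb Z$ or $\R$, let $\mathcal P=\sigma(Y_s:s\leqslant0)$, $\mathcal G_t=\sigma(Y_s:s\geqslant t)$ and
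\begin{align*}
\alpha_{\rm mix}(t)&=\sup_{A\in\mathcal P,\,A'\in\mathcal G_t}|\PP(A\cap A')-\PP(A)\PP(A')|,\\
\beta_{\rm mix}(t)&=\E\sup_{A'\in\mathcal G_t}|\PP(A'\,|\,\mathcal P)-\PP(A')|.
\end{align*}
Then $\alpha_{\rm mix}\leqslant\beta_{\rm mix}$, and $Y$ is called strongly mixing if $\alpha_{\rm mix}(t)\to0$.

Put $m:=b/\kappa$ and $q:=\sigma^2/2$. The functions
\[
L(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\quad \nu(t):=-L'(t),\quad h(t):=\frac{t^{-\alpha}}{1+t},\quad R(t):=t^{\alpha-1}E_{\alpha,\alpha}(-\kappa t^\alpha)
\]
are defined for $t>0$ and extended by zero. Here $E_{\alpha,\alpha}$ is the Mittag-Leffler function. It is classical \cite{GKMR} that $R$ is positive, continuous and decreasing on $(0,\infty)$, with Laplace transform $(p^\alpha+\kappa)^{-1}$, and that $R(t)\asymp t^{\alpha-1}(1+t)^{-2\alpha}$. Hence $R\in L^1\cap L^2$, $\int R=1/\kappa$, and on $(0,\infty)$,
\begin{equation}\label{eq:R}
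(L+\kappa)*R=1,\qquad (L*R)(t)=\kappa\int_t^\infty R\asymp(1+t)^{-\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{eq:gamma}
\gamma(t):=\int_0^\infty R(r)R(r+|t|)\dd r\asymp(1+|t|)^{-1-\alpha},\qquad t\in\R.
\end{equation}
For a measure or function $\mu$ on $\R$ we set $(\cR\mu)(s):=\int R(r-s)\mu(\mathrm{d}r)$.

For $\phi\in L^1_{\rm loc}(\R_+)$, let $\mathcal I\phi:=(L+\kappa)*\phi$, and let $\mathcal M_T\phi(s):=\int_0^T\nu(s-r)\phi(r)\dd r$ for $s>T$. By \eqref{eq:R}, the relation $\phi=R*\eta$ is equivalent to $\mathcal I\phi(t)=\eta([0,t))$. Since $\nu=-L'$,
\begin{equation}\label{eq:flow0}
\int_T^t(L(t-s)+\kappa)\phi(s)\dd s=\mathcal I\phi(t)-\mathcal I\phi(T)+\int_T^t\mathcal M_T\phi(s)\dd s.
\end{equation}
Suppose that $\phi$ is continuous on $(0,t]$ and that $\mathcal I\phi$ has a continuous derivative $\mathcal D\phi$ there. Then we obtain the \emph{flow property}
\begin{equation}\label{eq:flow}
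\phi(t)=\int_T^tR(t-s)\big(\mathcal D\phi(s)+\mathcal M_T\phi(s)\big)\dd s,\qquad 0<T<t.
\end{equation}

\subsection{The rough square-root process}

Equation \eqref{eq:V} has a continuous nonnegative weak solution $V^x$. It is unique in law and has locally bounded moments of all orders \cite[Theorem 6.1]{ALP}. Such a solution also exists if $b$ is replaced by a bounded nonnegative function of time \cite[Theorem 2.1 and Example 2.2]{AE}. We put $V^x_t:=x$ for $t<0$. The next definition covers $V^x$ and the stationary process at once.

\begin{defn}\label{def}
Let $(V_t)_{t\in\R}$ be continuous, nonnegative and adapted to a filtration $(\mathcal F_t)$, with $\sup_{s\leqslant t}\E V_s^2<\infty$ for each $t$. Set
\[
a_T(s):=b+\int_{-\infty}^T\nu(s-r)V_r\dd r,\qquad s>T.
\]
We call $V$ a \emph{solution on} $[T_0,\infty)$ if there is a continuous martingale $M$ with $\mathrm{d}\langle M\rangle_t=\sigma^2V_t\dd t$ such that
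\begin{equation}\label{eq:mp}
\int_T^t(L(t-s)+\kappa)V_s\dd s=\int_T^ta_T(s)\dd s+M_t-M_T,\qquad T_0\leqslant T\leqslant t.
\end{equation}
\end{defn}

Convolving \eqref{eq:V} with $L$ and using \eqref{eq:flow0}, we see that $V^x$ is a solution on $[0,\infty)$, with $\mathrm{d}M=\sigma\sqrt V\dd W$ and $a_0=b+xL$. For any solution, \eqref{eq:R}, the stochastic Fubini theorem and continuity in probability turn \eqref{eq:mp} into
\begin{equation}\label{eq:mild}
V_t=\int_T^tR(t-s)\big(a_T(s)\dd s+\mathrm{d}M_s\big)\quad\text{a.s.},\qquad t>T.
\end{equation}

A \emph{test measure} is a finite nonnegative measure on $\R$ with compact support, which consists of finitely many atoms and a density that is locally bounded outside a finite set. The next two lemmas are essentially known \cite{ALP,AE,FJ}. We prove them in the form we need.

\begin{lem}\label{lem:transform}
For each test measure $\mu$, the Riccati--Volterra equation
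\begin{equation}\label{eq:ric}
\psi=\cR(\mu-q\psi^2)
\end{equation}
has a unique solution $\psi=\psi_\mu\in L^2(\R)$ that vanishes to the right of the support of $\mu$. It is continuous outside a finite set, and $0\leqslant\psi\leqslant\cR\mu$ and $\kappa\int\psi+q\int\psi^2=\mu(\R)$. If $V$ is a solution on $[T,\infty)$, possibly with time-dependent $b$, and $\mu$ is carried by $(T,\infty)$, then
\begin{equation}\label{eq:transform}
\E\Big[\e^{-\int V\dd\mu}\,\Big|\,\mathcal F_T\Big]=\exp\Big\{-\int_T^\infty a_T(s)\psi(s)\dd s\Big\}.
\end{equation}
\end{lem}

\begin{proof}
In reversed time the equation reads $u=R*(\eta-qu^2)$ on $\R_+$, where $\eta$ is the reflection of $\mu$. If $\eta$ consists of an atom at $0$ and an integrable density, it has a unique solution in $L^2_{\rm loc}$, and this solution is nonnegative \cite[Theorem 6.1]{ALP}. Suppose that $u$ has been constructed up to the next atom $S$. By \eqref{eq:flow0}, the equation beyond $S$ has the same form, with $\mathcal M_Su\geqslant0$ added to the density. This function has integral $(L*u)(S)\leqslant\eta(\R_+)$. Induction on the atoms gives existence, uniqueness and nonnegativity. The other properties of $\psi$ follow from \eqref{eq:ric}.

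For $t\geqslant T$, integrate \eqref{eq:mild}, started at $t$, against $\mu-q\psi^2$. This gives
\[
\int_{(t,\infty)}V\dd\mu=\int_t^\infty a_t\psi\dd s+\int_t^\infty\psi\dd M+q\int_t^\infty\psi^2V\dd s.
\]
Subtracting this identity from the one for $t=T$, we find
\[
\exp\Big\{-\int_T^\infty a_T\psi-\int_T^t\psi\dd M-q\int_T^t\psi^2V\Big\}=\exp\Big\{-\int_{(T,t]}V\dd\mu-\int_t^\infty a_t\psi\Big\}.
\]
The left-hand side is a continuous local martingale and the right-hand side is at most $1$. So it is a martingale, and \eqref{eq:transform} follows.
\end{proof}

\begin{lem}\label{lem:stat}
As $k\to\infty$, $V^x_{k+\cdot}$ converges in law in $C(\R)$ to a stationary process $\bar V$. It is a solution on every $[T_0,\infty)$, and $\E\,\e^{-\int\bar V\dd\mu}=\exp\{-b\int_\R\psi_\mu\}$.
\end{lem}

\begin{proof}
By \eqref{eq:mild}, $V^x_t=m+(x-m)(L*R)(t)+\int_0^tR(t-s)\dd M_s$. The Burkholder--Davis--Gundy and Minkowski inequalities give
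\[
\sup_t\|V^x_t\|_{L^{2p}}\leqslant C+C_p\sup_t\|V^x_t\|_{L^p}^{1/2},
\]
so all moments are bounded in $t$. Since $R$ is decreasing, $\int_0^\infty(R(r)-R(r+\varepsilon))^2\dd r\leqslant\int_0^\varepsilon R^2\leqslant C\varepsilon^{2H}$. Kolmogorov's criterion now gives tightness.

The Laplace functional converges to the stated limit by \eqref{eq:transform}, because $\int_{-k}^\infty L(s+k)\psi(s)\dd s\leqslant\int(L*R)(r+k)\mu(\mathrm{d}r)\to0$. The limit is shift invariant. Finally, \eqref{eq:mp} expresses $M_t-M_T$ as a constant plus the integral of the path against a fixed integrable function. By the moment bounds, the martingale properties of $M$ and $M^2-\sigma^2\int V$ pass to the limit.
\end{proof}

We define the increments of $\bar X$ by \eqref{eq:X}, with $\bar V$ in place of $V$, with $\mathrm{d}M/\sigma$ in place of $\sqrt V\dd W$, and with an independent two-sided Brownian motion $B$.

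\subsection{Main results}

Let $O^x_t:=(V^x_t,X_t-X_{t-1})$ and $\bar O_t:=(\bar V_t,\bar X_t-\bar X_{t-1})$. For $0\leqslant n\leqslant\infty$, let $d_n(t)$ be the total variation distance between the laws of $(O^x_{t+j})_{0\leqslant j\leqslant n}$ and $(\bar O_j)_{0\leqslant j\leqslant n}$. The mesh $1$ is no restriction, since $(\Delta V_{\Delta t},X_{\Delta t})$ is again a rough Heston model for each $\Delta>0$.

\begin{thm}\label{thm:disc}
The following hold as $t\to\infty$ and $k\to\infty$.
\begin{enumerate}
\item[(i)] If $x\neq b/\kappa$, then $d_n(t)\asymp t^{-H-1/2}$ for each finite $n$, with constants depending on $n$, and $d_\infty(t)\asymp t^{-H}$.
\item[(ii)] If $x=b/\kappa$, then $d_\infty(t)\leqslant Ct^{-H-1/2}$.
\item[(iii)] The stationary sequence $(\bar O_j)_{j\in\mathbb Z}$ satisfies
\[
\alpha_{\rm mix}(k)\asymp\beta_{\rm mix}(k)\asymp k^{-H-1/2}.
\]
\end{enumerate}
All assertions remain true if only the variance is recorded.
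\end{thm}

For $T<T'\leqslant\infty$, let $\mathcal Z(T,T')$ be the event that $\{t\in[T,T'):V_t=0\}$ has positive Lebesgue measure.

\begin{thm}\label{thm:cont}
Let $V$ be a solution on $[0,\infty)$ and let $0\leqslant T<T'\leqslant\infty$. There is a Borel map $\Phi$ such that
\[
(V_s)_{s\leqslant T}=\Phi\big((V_t)_{T\leqslant t<T'}\big)\quad\text{a.s. on }\mathcal Z(T,T').
\]
Moreover, $\PP(\mathcal Z(T,\infty))=1$. Consequently:
\begin{enumerate}
\item[(i)] the tail $\sigma$-field of $V$ equals $\sigma(V_t:t\in\R)$ up to null sets, and $(\bar V_t)_{t\in\R}$ has $\alpha_{\rm mix}(t)=1/4$ for all $t>0$;
\item[(ii)] for every $t\geqslant0$, the laws of $(V^x_{t+s})_{s\geqslant0}$, $x\geqslant0$, and of $(\bar V_s)_{s\geqslant0}$ are pairwise singular;
\item[(iii)] for all $t\geqslant0$ and $\varepsilon>0$, the total variation distance between the laws of $(V^x_{t+s})_{0\leqslant s<\varepsilon}$ and $(\bar V_s)_{0\leqslant s<\varepsilon}$ is at least $\PP(\bar V_0=0)>0$.
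\end{enumerate}
\end{thm}

Some comments are in order. To our knowledge, these are the first rates in total variation, and the first results on strong mixing, for \eqref{eq:V}. The upper bounds in Theorem \ref{thm:disc} apply in particular to the returns alone, but we claim no lower bound for the returns alone. The coefficients in (iii) are not summable, although the covariances of $\bar V$ are. So limit theorems that assume summable mixing coefficients do not apply to $(\bar O_j)$. Since $\mathrm{d}\langle X\rangle_t=V_t\dd t$, Theorem \ref{thm:cont} also rules out strong mixing for the continuously observed returns.

Our decay estimate for $\psi$ uses a restarting argument, as in \cite{JKR}. There one shows that each solution of the Riccati equation reaches a region governed by the linearized equation. One then restarts it by the flow property and integrates the resulting rate against the immigration. In \cite{JKR} the first step uses tightness, and the constants depend on the initial value. We need them to be uniform, and obtain this from a barrier of Keller--Osserman type.

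The uniform estimate says that only finitely many families of immigrants contribute to $V_t$. For one-dimensional Markov processes such a property was used in \cite{LM} to get convergence in total variation. Here the expected number of families that connect the past with the whole future grid is infinite, so a direct coupling fails. We replace it by a square-function estimate (Lemma \ref{lem:key}). The same uniform estimate shows that $V$ spends positive time at zero. There the noise vanishes, and the analytic function $a_T$ can be read off the path.

\section{Large time behavior of the function $\psi$}

\subsection{Uniform boundedness with respect to the initial value}

For $\lambda>0$, let $u_\lambda(r):=\psi_\mu(-r)$ with $\mu=\lambda\delta_0$, and let $\tilde u_\lambda(r):=\psi_\mu(-r)$ with $\mu(\mathrm{d}s)=\lambda\1_{(-1,0]}\dd s$. Then $\mathcal Du_\lambda=-qu_\lambda^2$ on $(0,\infty)$, and $\mathcal D\tilde u_\lambda=\lambda-q\tilde u_\lambda^2$ on $(0,1]$.

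\begin{lem}\label{lem:barrier}
For all $\lambda,r>0$, we have $u_\lambda(r)\leqslant Cr^{-\alpha}$ and $\int_0^1\tilde u_\lambda\geqslant\sqrt{\lambda/q}-C$.
\end{lem}

\begin{proof}
We use a comparison principle. Let $u,\phi$ be as in \eqref{eq:flow}. Suppose that $u<\phi$ near $0$, and that $\mathcal Du<\mathcal D\phi$ at every point where $u=\phi$. Then $u<\phi$ throughout. Indeed, let $t$ be the first point of contact, and choose $T<t$ with $\mathcal Du<\mathcal D\phi$ on $[T,t]$. Since $\mathcal M_Tu\leqslant\mathcal M_T\phi$, \eqref{eq:flow} gives $u(t)<\phi(t)$, a contradiction.

Take $\phi(r)=Ar^{-\alpha}$. Then
\[
\mathcal D\phi(r)=\kappa\phi(r)-AA_0r^{-2\alpha},\qquad A_0:=(2\alpha-1)\frac{\Gamma(1-\alpha)}{\Gamma(2-2\alpha)}.
\]
For $A=A_0/q$ we get $\mathcal D\phi>-q\phi^2$. Also $u_\lambda\leqslant\lambda R<\phi$ near $0$, because $\alpha>1/2$. Hence $u_\lambda<\phi$.

Next take the constant $\phi=\sqrt{\lambda/q}$, for which $\mathcal D\phi>0$. Since $\tilde u_\lambda(0+)=0$, we get $\tilde u_\lambda<\phi$ on $(0,1]$. Therefore
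\[
\lambda=\mathcal I\tilde u_\lambda(1)+q\int_0^1\tilde u_\lambda^2\leqslant C\sqrt\lambda+\sqrt{q\lambda}\int_0^1\tilde u_\lambda.\qedhere
\]
\end{proof}

\subsection{Convergence of $\psi$ to zero at the linearized rate}

The linearization of \eqref{eq:ric} has the solution $\lambda R$, which decays like $r^{-1-\alpha}$. The nonlinear solution inherits this rate, with a constant that does not depend on $\lambda$.

\begin{prop}\label{prop:decay}
We have $\sup_{\lambda>0}u_\lambda(r)\leqslant Ch(r)$ for all $r>0$.
\end{prop}

\begin{proof}
For $r\leqslant2$ this is Lemma \ref{lem:barrier}. The same lemma gives
\[
\mathcal M_1u_\lambda(s)\leqslant C\int_0^1\nu(s-r)r^{-\alpha}\dd r\leqslant Ch(s-1),\qquad s>1.
\]
Restarting at $T=1$ in \eqref{eq:flow} and dropping the quadratic term, we obtain $u_\lambda(r)\leqslant C(R*h)(r-1)$. Both $R$ and $h$ are integrable and of order $r^{-1-\alpha}$ at infinity. Splitting the convolution at its midpoint shows that $R*h$ is of the same order.
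\end{proof}

We now translate this estimate into probabilistic terms. Let $\mu_1,\dots,\mu_k$ be test measures. For $\theta\in\R^k$ put $g_\theta:=\cR(\sum_i\theta_i\mu_i)$. For $\lambda\in\R_+^k$ let $\psi_\lambda$ solve \eqref{eq:ric} with $\mu=\sum_i\lambda_i\mu_i$.

\begin{prop}\label{prop:levy}
There is a kernel $N_s(\mathrm{d}z)$ from $\R$ to $\R_+^k\setminus\{0\}$ such that, for a.e. $s$ and all $\lambda,\theta$,
\begin{gather}
\psi_\lambda(s)=\int(1-\e^{-\lambda\cdot z})N_s(\mathrm{d}z),\label{eq:LK}\\
\int\theta\cdot z\,N_s(\mathrm{d}z)=g_\theta(s),\qquad\int(\theta\cdot z)^2N_s(\mathrm{d}z)=\sigma^2\cR(g_\theta^2)(s).\label{eq:mom}
\end{gather}
Moreover,
\begin{equation}\label{eq:mom3}
\int_\R\int(\theta\cdot z)^3N_s(\mathrm{d}z)\dd s=\frac{3\sigma^4}{\kappa}\int_\R g_\theta^2\,(R*g_\theta).
\end{equation}
If $\mu_i=\delta_t$, then $N_s(z_i>0)\leqslant Ch(t-s)$.
\end{prop}

\begin{proof}
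Let $s$ lie outside the finitely many atoms and singularities of the $\mu_i$, and let $\tau>0$. Apply \eqref{eq:transform} to a solution that vanishes up to time $s$ and has $b(\cdot)=\tau\varepsilon^{-1}\1_{[s,s+\varepsilon]}$. Letting $\varepsilon\to0$, we see that $\lambda\mapsto\e^{-\tau\psi_\lambda(s)}$ is a limit of Laplace transforms of probability measures on $\R_+^k$. It tends to $1$ as $\lambda\to0$, since $\psi_\lambda\leqslant g_\lambda$. So it is itself such a transform, for every $\tau$.

The L\'evy--Khintchine formula gives \eqref{eq:LK} up to a term $\lambda\cdot d(s)$ with $d(s)\in\R_+^k$. Since $q\int\psi_\lambda^2\leqslant\sum_i\lambda_i\mu_i(\R)$ grows only linearly in $\lambda$, we have $d=0$ a.e. The finite measure $(1-\e^{-\sum_iz_i})N_s(\mathrm{d}z)$ has Laplace transform $\psi_{\lambda+(1,\dots,1)}(s)-\psi_\lambda(s)$. Hence $N_s$ is measurable in $s$.

Let $\theta\in\R_+^k$, $g=g_\theta$ and $\phi_\varepsilon=\psi_{\varepsilon\theta}/\varepsilon$. By \eqref{eq:ric}, $g-\phi_\varepsilon=q\varepsilon\cR(\phi_\varepsilon^2)$ and $0\leqslant\phi_\varepsilon\leqslant g$. As $\varepsilon\downarrow0$, it follows that $\phi_\varepsilon\to g$ and $(g-\phi_\varepsilon)/\varepsilon\to q\cR(g^2)$. Furthermore,
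\[
\varepsilon^{-2}\int\big(\phi_\varepsilon-g+q\varepsilon\cR(g^2)\big)=\frac{q^2}{\kappa}\int(g+\phi_\varepsilon)\cR(\phi_\varepsilon^2)\to\frac{2q^2}{\kappa}\int g^2(R*g).
\]
The limit is finite because $R*g$ is bounded. Comparing with the Taylor expansion of \eqref{eq:LK} gives \eqref{eq:mom} and \eqref{eq:mom3}. These identities are polynomial in $\theta$, so they extend to $\R^k$. Finally, $N_s(z_i>0)=\sup_\lambda u_\lambda(t-s)$ if $s<t$ and is zero otherwise, so Proposition \ref{prop:decay} applies.
\end{proof}

For a function $a\geqslant0$, let $Z^a$ be the sum of the marks $z$ of a Poisson process with intensity $a(s)\dd s\,N_s(\mathrm{d}z)$. By \eqref{eq:transform}, if the $\mu_i$ are carried by $(T,\infty)$, then
\begin{equation}\label{eq:poisson}
\text{given }\mathcal F_T,\ \big(\textstyle\int V\dd\mu_i\big)_i\text{ has the law of }Z^a\text{ with }a=a_T\1_{(T,\infty)}.
\end{equation}
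By Lemma \ref{lem:stat}, the unconditional law for $\bar V$ is obtained with $a\equiv b$ on $\R$. In particular, $\E\bar V_t=m$, $\operatorname{Cov}(\bar V_s,\bar V_t)=\sigma^2m\gamma(t-s)$, and
\begin{equation}\label{eq:atom}
\PP(V_t=0\,|\,\mathcal F_T)\geqslant\exp\Big\{-C\int_T^ta_T(s)h(t-s)\dd s\Big\},\qquad\PP(\bar V_0=0)>0.
\end{equation}
We claim no novelty for the attainment of zero itself, see \cite{FGW}.

\section{Proof of the main results}

Fix $t\geqslant2$ and a finite $n$. For $0\leqslant j\leqslant n$ put $t_j=t+j$, $B_j=(t_j-1,t_j]$ and $I_j=\int_{B_j}V\dd s$. Let
\[
\pi^r(\mathrm{d}s):=(L(r-s)+\kappa)\1_{(0,r)}(s)\dd s,\qquad\pi_j:=\pi^{t_j}-\pi^{t_j-1}.
\]
By \eqref{eq:R}, $\cR\pi_j=\1_{B_j}$ a.e. on $(0,\infty)$. By \eqref{eq:mp} with $T=0$,
\begin{equation}\label{eq:ret}
X_{t_j}-X_{t_j-1}=\ell_j-\frac\rho\sigma\int_{B_j}a_0\dd s+\bar\rho\sqrt{I_j}\,\xi_j,\qquad\ell_j:=\frac\rho\sigma\int V\dd\pi_j-\frac12I_j.
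\end{equation}
The $\xi_j$ are independent standard normal variables, independent of $V$ and of the past up to time $0$.

Apply Proposition \ref{prop:levy} to the measures $\delta_{t_j}$, $\1_{B_j}\dd s$ and $\pi^r$, $r=t-1,t,\dots,t_n$. Then $V_{t_j}$, $I_j$ and $\ell_j$ correspond to linear functions $v_j(z)$, $I_j(z)$ and $\ell_j(z)$ of the mark.

An \emph{input} is a continuous function $a\geqslant b$ on $(0,\infty)$ that is integrable at $0$. We extend it by zero. Let $Q^a$ be the law of
\begin{equation}\label{eq:Q}
\Big(v_j(Z^a),\ \ell_j(Z^a)-\frac\rho\sigma\int_{B_j}a\dd s+\bar\rho\sqrt{I_j(Z^a)}\,\xi_j\Big)_{0\leqslant j\leqslant n}.
\end{equation}
By \eqref{eq:poisson} and \eqref{eq:ret}, the observations at $t_0,\dots,t_n$ have conditional law $Q^{a_0}$ given the past up to time $0$. Set $w(s):=\sum_{j=0}^nh(t_j-s)$.

\begin{lem}\label{lem:key}
Let $a,a'$ be inputs and $\tau\in[0,\infty]$. With $C$ independent of $t,n,\tau,a,a'$,
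\[
\|Q^a-Q^{a'}\|\leqslant C\int_0^\tau|a'-a|\,w\dd s+C\Big(\int_\tau^\infty(a'-a)^2(1+w)\dd s\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: Moment estimates.} For any input, Lemma \ref{lem:barrier} shows that $I_j=I_j(Z^a)$ satisfies $\E\,\e^{-\lambda I_j}\leqslant C\e^{-b\sqrt{\lambda/q}}$. Optimizing Markov's inequality over $\lambda$ gives $\PP(I_j\leqslant r)\leqslant C\e^{-b^2/(4qr)}$. Put $J_j:=1/(\bar\rho^2I_j)$. We can thus fix $\eta>0$, depending only on the parameters, such that
\begin{equation}\label{eq:neg}
\E\big[J_j+J_j^2\e^{\eta^2J_j}\big]\leqslant C.
\end{equation}

Let $N_s'$ be the image of $N_s(\mathrm{d}z)\otimes\PP(\xi\in\cdot)$ under $(z,\xi)\mapsto y=(v,\chi)$, where $v_j=v_j(z)$ and $\chi_j=\ell_j(z)+\bar\rho\sqrt{I_j(z)}\,\xi_j$. Write $g_j:=\cR\1_{B_j}$ and $g=(g_j)_j$. By \eqref{eq:mom}, for $s>0$,
\[
\int(\theta\cdot\chi)^2N_s'(\mathrm{d}y)=\sigma^2\cR(G_\theta^2)(s)+\bar\rho^2\sum_j\theta_j^2g_j(s),\qquad G_\theta:=\sum_j\theta_j\Big(\frac\rho\sigma\1_{B_j}-\frac12g_j\Big).
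\]
Put $e_j(s):=(1+t_j-s)^{-1-\alpha}\1_{\{s<t_j\}}$. Then $g_j+\cR e_j\leqslant Ce_j$ and $\sum_je_j\leqslant w$. By Young's inequality, $\|\theta\cdot g\|_{L^2}+\|G_\theta\|_{L^2}\leqslant C|\theta|$. Hence
\begin{equation}\label{eq:second}
\int\chi_j^2\,N_s'(\mathrm{d}y)\leqslant Ce_j(s),\qquad\int_0^\infty\!\!\int(\theta\cdot\chi)^2N_s'(\mathrm{d}y)\dd s\leqslant C|\theta|^2.
\end{equation}
Let $A:=\{v\neq0\}\cup\{|\chi|>\eta\}$. Proposition \ref{prop:levy} and \eqref{eq:second} yield
\begin{equation}\label{eq:big}
N_s'(A)\leqslant Cw(s).
\end{equation}

\emph{Step 2: Interpolation.} Integrate out $\xi$ in \eqref{eq:Q} and use Campbell's formula. Since $\int\ell_j\dd N_s=\frac\rho\sigma\1_{B_j}(s)-\frac12g_j(s)$, the characteristic function of $Q^a$ is $\exp\int a(s)\Psi_s\dd s$, where
\[
\Psi_s(\theta',\theta)=\int\big(\e^{\ii\theta'\cdot v+\ii\theta\cdot\chi}-1-\ii\theta\cdot\chi\big)N_s'(\mathrm{d}y)-\frac\ii2\,\theta\cdot g(s).
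\]
By Step 1, $|\Psi_s|\leqslant C(1+|\theta|^2)w(s)$. Let $a_\varepsilon=a+\varepsilon(a'-a)$ for $\varepsilon\in[0,1]$, and let $f\in C_c^\infty$ with $|f|\leqslant1$. Fourier inversion gives
\[
\frac{\mathrm{d}}{\mathrm{d}\varepsilon}\int f\dd Q^{a_\varepsilon}=(T_1+T_2+T_3)(a'-a).
\]
Here, with $O\sim Q^{a_\varepsilon}$ and $\nabla$ the gradient in the return coordinates,
\begin{align*}
T_1(\delta)&=\int\delta(s)\int_A\E[f(O+y)-f(O)]\,N_s'(\mathrm{d}y)\dd s,\\
T_2(\delta)&=\E[p\cdot\nabla f(O)],\qquad p:=-\int\delta(s)\Big(\frac12g(s)+\int_A\chi\,N_s'(\mathrm{d}y)\Big)\mathrm{d}s,\\
T_3(\delta)&=\int\delta(s)\int_{A^c}\E[f(O+y)-f(O)-\chi\cdot\nabla f(O)]\,N_s'(\mathrm{d}y)\dd s.
\end{align*}
These expressions are linear in $\delta$. We split $a'-a$ at $\tau$. It then suffices to show that each $|T_i(\delta)|$ is bounded both by $C\int|\delta|w$ and by $C(\int\delta^2(1+w))^{1/2}$.

\emph{Step 3: Large marks.} The first bound for $T_1$ follows from \eqref{eq:big}. For the second, the form of $\Psi_s$ lets us realize $O$ as $O'+\sum_{(s,y)\in\Pi}y$. Here $\Pi$ is a Poisson process with the finite intensity $a_\varepsilon(s)\1_A(y)N_s'(\mathrm{d}y)\dd s$, independent of $O'$. The Mecke equation \cite[Theorem 4.1]{LP} gives
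\[
T_1(\delta)=\E\Big[f(O)\Big(\sum_{(s,y)\in\Pi}\frac{\delta(s)}{a_\varepsilon(s)}-\int\delta(s)N_s'(A)\dd s\Big)\Big].
\]
The inner bracket is centered, with variance $\int\delta^2a_\varepsilon^{-1}N_s'(A)\dd s\leqslant C\int\delta^2w$.

\emph{Step 4: Drift.} From now on we realize $O$ as in \eqref{eq:Q}. Given $Z=Z^{a_\varepsilon}$, the returns are a fixed vector plus a centered Gaussian vector $\zeta$ with independent coordinates of variances $1/J_j$. Write $\langle\chi,\chi'\rangle:=\sum_jJ_j\chi_j\chi_j'$. Gaussian integration by parts gives $T_2=\E[f(O)\langle p,\zeta\rangle]$. So $|T_2|\leqslant C|p|$ by \eqref{eq:neg}.

By \eqref{eq:second}, \eqref{eq:big} and the Cauchy--Schwarz inequality, $\int_A|\chi|\dd N_s'\leqslant Cw(s)$. Hence $|p|\leqslant C\int|\delta|w$. For a unit vector $\theta$ we also have
\[
|\theta\cdot p|\leqslant\|\delta\|_{L^2}\|\theta\cdot g\|_{L^2}+\Big(\int\delta^2N_s'(A)\dd s\Big)^{1/2}\Big(\int_0^\infty\!\!\int(\theta\cdot\chi)^2\dd N_s'\dd s\Big)^{1/2}.
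\]
This is at most $C(\int\delta^2(1+w))^{1/2}$.

\emph{Step 5: Small marks.} On $A^c$ we have $v=0$ and $|\chi|\leqslant\eta$. By the Gaussian shift formula, the expectation inside $T_3$ equals $\E[f(O)F_\chi]$, where
\[
F_\chi:=\exp\big\{\langle\chi,\zeta\rangle-\tfrac12\langle\chi,\chi\rangle\big\}-1-\langle\chi,\zeta\rangle.
\]
With $u=\langle\chi,\chi'\rangle$, a Gaussian computation gives $\E[F_\chi F_{\chi'}\,|\,Z]=\e^u-1-u\in[0,u^2\e^{|u|}]$. Put $\omega:=\sum_j|\chi_j\chi_j'|\leqslant\eta^2$. Apply Jensen's inequality to $r\mapsto r^2\e^{\eta^2r}$ with the weights $|\chi_j\chi_j'|/\omega$. Together with \eqref{eq:neg}, this yields $0\leqslant\E[F_\chi F_{\chi'}]\leqslant C\omega^2$.

In particular $\|F_\chi\|_{L^2}\leqslant C|\chi|^2$, which justifies Fubini's theorem. The Cauchy--Schwarz inequality, Minkowski's inequality in $L^2(N_s'\otimes N_{s'}')$ and \eqref{eq:second} now give
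\[
T_3(\delta)^2\leqslant C\iint|\delta(s)\delta(s')|\,k(s,s')^2\dd s\dd s',\qquad k(s,s'):=\sum_j\sqrt{e_j(s)e_j(s')}.
\]
On the one hand, $k(s,s')^2\leqslant w(s)w(s')$, which gives the first bound. On the other hand, $(1+\alpha)/2\in(1/2,1)$, so the sum defining $k$ is at most $C(1+|s-s'|)^{-\alpha}$. Since $2\alpha>1$, Young's inequality gives $T_3(\delta)^2\leqslant C\int\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
We prove the upper bounds for the pair of variance and return, and the lower bounds for the variance alone. This covers all assertions.

\emph{Step 1: Upper bounds.} Let $\bar a_0$ be the function $a_0$ of $\bar V$. The two laws compared in $d_n(t)$ are $Q^{b+xL}$ and $\E Q^{\bar a_0}$. We have $\E\bar a_0=b+mL$. Minkowski's inequality gives $\operatorname{Var}\bar a_0(s)\leqslant Cs^{-2\alpha}$. As $\gamma$ is integrable, we also have $\operatorname{Var}\bar a_0(s)\leqslant C\int_s^\infty\nu^2=Cs^{-1-2\alpha}$. Hence
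\begin{equation}\label{eq:input}
\big(\E|\bar a_0(s)-b-xL(s)|^2\big)^{1/2}\leqslant Cs^{-\alpha}\big(|x-m|+(1+s)^{-1/2}\big).
\end{equation}
For fixed $n$, Lemma \ref{lem:key} with $\tau=\infty$ gives
\[
d_n(t)\leqslant C\sum_{j=0}^n\int_0^{t_j}s^{-\alpha}h(t_j-s)\dd s\leqslant C(n+1)t^{-\alpha}.
\]

Next take $\tau=t/2$. Uniformly in $n$, we have $w\leqslant Ct^{-\alpha}$ on $(0,t/2]$, and the integral of $w$ over any interval of length one is at most $\int h$. Since $\alpha+1/2>1$, Lemma \ref{lem:key} and \eqref{eq:input} yield
\begin{equation}\label{eq:upper}
\E\|Q^{\bar a_0}-Q^{b+xL}\|\leqslant Ct^{-\alpha}+C|x-m|\big(t^{1-2\alpha}+t^{1/2-\alpha}\big).
\end{equation}
Letting $n\to\infty$, we obtain $d_\infty(t)\leqslant Ct^{-\alpha}+C|x-m|t^{-H}$. Moreover, with $t=k$,
\[
\beta_{\rm mix}(k)\leqslant\sup_n\E\|Q^{\bar a_0}-\E Q^{\bar a_0}\|\leqslant2\sup_n\E\|Q^{\bar a_0}-Q^{b+mL}\|\leqslant Ck^{-\alpha},
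\]
by \eqref{eq:upper} with $x=m$.

\emph{Step 2: Lower bound for $d_0$.} Let $x\neq m$ and $u=u_1$. From $\mathcal Iu(t)=1-q\int_0^tu^2$ and $\kappa\int u+q\int u^2=1$ we get $(L*u)(t)=\int_t^\infty(\kappa u+qu^2)$. Therefore
\[
\log\frac{\E\,\e^{-\bar V_0}}{\E\,\e^{-V_t^x}}=x(L*u)(t)-b\int_t^\infty u=(x-m)(L*u)(t)+mq\int_t^\infty u^2.
\]
Here $(L*u)(t)\geqslant L(t)\int_0^1u$, while the last term is $O(t^{-1-2\alpha})$. So $d_n(t)\geqslant d_0(t)\geqslant ct^{-\alpha}$ for large $t$.

\emph{Step 3: Lower bound for $d_\infty$.} Let $x\neq m$ and $n=\lfloor t\rfloor$. Apply Proposition \ref{prop:levy} to the single measure $\mu=\sum_{j=0}^n\delta_{t_j}$, and put $g=\cR\mu$. By \eqref{eq:gamma}, $\int g+\int g^2\leqslant Ct$. Also $g\leqslant Ct^{-\alpha}$ on $(-\infty,t/2]$.

Let $\varphi^x$ and $\bar\varphi$ be the expectations of $\exp\{\ii t^{-1/2}\int V\dd\mu\}$ for $V^x$ and $\bar V$. By \eqref{eq:mom}, $|\bar\varphi|\geqslant\exp\{-Ct^{-1}\int g^2\}\geqslant c$. With $\delta:=xL-b\1_{(-\infty,0)}$, we have
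\begin{align*}
\frac{\varphi^x}{\bar\varphi}&=\exp\int\delta(s)\int\big(\e^{\ii z/\sqrt t}-1\big)N_s(\mathrm{d}z)\dd s\\
&=\exp\Big\{\frac{\ii}{\sqrt t}\int\delta g+O\Big(\frac1t\int g^2\,(R*|\delta|)\Big)\Big\}.
\end{align*}
By \eqref{eq:R}, $\int\delta g=(x-m)\sum_j(L*R)(t_j)$, and this has modulus $\asymp t^{1-\alpha}$. Moreover, $R*|\delta|$ is bounded, and it is at most $Ct^{-\alpha}$ on $[t/2,\infty)$. Splitting at $t/2$ gives $\int g^2(R*|\delta|)\leqslant Ct^{1-\alpha}$. Thus the exponent has a main term of exact order $t^{-H}$ and an error $O(t^{-\alpha})$. Hence $2d_\infty(t)\geqslant|\varphi^x-\bar\varphi|\geqslant ct^{-H}$ for large $t$.

\emph{Step 4: Lower bound for $\alpha_{\rm mix}$.} Take $\mu_1=\sum_{j=-k}^0\delta_j$ and $\mu_2=\sum_{j=k}^{2k}\delta_j$. Put $g_i=\cR\mu_i$, $G_i=R*g_i=\gamma*\mu_i$ and $\Lambda=b\int N_s\dd s$. Let $U_i=\exp\{\ii k^{-1/2}\int\bar V\dd\mu_i\}$. As in Step 3, $|\E U_i|\geqslant c$, and
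\begin{align*}
\frac{\E[U_1U_2]}{\E U_1\,\E U_2}&=\exp\int\big(\e^{\ii z_1/\sqrt k}-1\big)\big(\e^{\ii z_2/\sqrt k}-1\big)\dd\Lambda\\
&=\exp\Big\{-\frac1k\int z_1z_2\dd\Lambda+O\Big(k^{-3/2}\int z_1z_2(z_1+z_2)\dd\Lambda\Big)\Big\}.
\end{align*}
By \eqref{eq:mom} and \eqref{eq:gamma}, $\int z_1z_2\dd\Lambda=\sigma^2m\int g_1g_2\asymp k^{1-\alpha}$. Polarizing \eqref{eq:mom3} gives
\[
\int z_1z_2(z_1+z_2)\dd\Lambda\leqslant C\int\big(g_1g_2(G_1+G_2)+g_1^2G_2+g_2^2G_1\big).
\]
We have $G_i\leqslant C$ and $\int(g_i+g_i^2)\leqslant Ck$. On $(-\infty,k/2]$ we have $g_2+G_2\leqslant Ck^{-\alpha}$. On $(k/2,\infty)$ we have $g_1=0$ and $G_1\leqslant Ck^{-\alpha}$. So the right-hand side is at most $Ck^{1-\alpha}$.

It follows that $|\E[U_1U_2]-\E U_1\,\E U_2|\geqslant ck^{-\alpha}$ for large $k$. By the covariance inequality for bounded complex variables, the left-hand side is at most $16\alpha_{\rm mix}(k)$. This completes the proof.
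\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
\emph{Step 1: Recovery of the past.} Call $(V_t)_{T\leqslant t<T'}$ the window. For $T\leqslant t<T'$, the process $Y_t:=\int_T^t(L(t-s)+\kappa)V_s\dd s$ is a function of the window. By \eqref{eq:mp} it is a continuous semimartingale. Since $\int\1_{\{V=0\}}\dd\langle M\rangle=0$,
\begin{equation}\label{eq:read}
\int_T^t\1_{\{V_s=0\}}\dd Y_s=\int_T^t\1_{\{V_s=0\}}a_T(s)\dd s.
\end{equation}
The left-hand side is a.s. a Borel function of the window. Indeed, $\int_T^t\e^{-kV_s}\dd Y_s$ is a limit in probability of Riemann sums, and it converges in probability to the left-hand side as $k\to\infty$.

Let $V'$ be a copy of $V$ with the same window, conditionally independent of $V$ given the window. Let $a_T'$ be its function $a_T$. By \eqref{eq:read}, almost surely $a_T=a_T'$ a.e. on the zero set of the window. Both functions are real analytic on $(T,\infty)$. So on $\mathcal Z(T,T')$ they coincide everywhere. With $\phi(r):=V_{T-r}-V'_{T-r}$, this means that for all $s>0$,
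\[
0=\int_0^\infty\frac{\phi(r)\dd r}{(s+r)^{1+\alpha}}=\frac1{\Gamma(1+\alpha)}\int_0^\infty\e^{-sp}p^\alpha\int_0^\infty\e^{-pr}\phi(r)\dd r\dd p.
\]
The integrals converge absolutely. Applying the uniqueness theorem for Laplace transforms twice, we get $\phi=0$. Hence, on $\mathcal Z(T,T')$, the conditional law of the past given the window is a.s. a point mass. Its location defines $\Phi$.

\emph{Step 2: The zero set.} Let $S\geqslant T$. The function $a_S-b$ is integrable near $S$ and decreases to $0$. So $\int_S^t(a_S-b)(s)h(t-s)\dd s\to0$ as $t\to\infty$. By \eqref{eq:atom},
\[
\PP(\mathcal Z(T,\infty)\,|\,\mathcal F_S)\geqslant\liminf_{t\to\infty}\int_t^{t+1}\PP(V_r=0\,|\,\mathcal F_S)\dd r\geqslant c,
\]
with $c$ independent of $S$. Letting $S\to\infty$, L\'evy's zero-one law gives $\PP(\mathcal Z(T,\infty))=1$.

\emph{Step 3: The consequences.} By Steps 1 and 2, the whole path is measurable with respect to $\sigma(V_t:t\geqslant T)$, up to null sets, for every $T$. This is the first part of (i). The variable $\int_{-1}^0\bar V\dd s$ is infinitely divisible, and its L\'evy measure is infinite by Lemma \ref{lem:barrier}. So its law has no atoms \cite[Theorem 27.4]{Sato}. Hence there is a past event of probability $1/2$, and it coincides a.s. with an event in $\mathcal G_t$. This gives $\alpha_{\rm mix}(t)=1/4$, the largest possible value.

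For (ii) and (iii), take two of the laws in question on $C(\R)$. Their average is again the law of a solution on $[0,\infty)$, so a single map $\Phi$ works for both. The paths on $(-\infty,0]$ distinguish the two laws almost surely. Indeed, $V^x\equiv x$ there, while $\int_{-1}^0\bar V\dd s$ has no atoms. Taking $T=t$ and $T'=\infty$ proves (ii).

Finally, take $T=t$ and $T'=t+\varepsilon$. Consider the event that $\mathcal Z(T,T')$ occurs and the path returned by $\Phi$ is not identically $x$ on $(-\infty,0]$. This event depends only on the window. It has probability zero for $V^x$. For $\bar V$ its probability is
\[
\PP(\mathcal Z(T,T'))\geqslant\frac1\varepsilon\,\E\int_t^{t+\varepsilon}\1_{\{\bar V_s=0\}}\dd s=\PP(\bar V_0=0),
\]
which is positive by \eqref{eq:atom}. This proves (iii).
\end{proof}

\end{document}
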